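\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{On Legendrian representatives of knots realizing the Bennequin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Wan that a non-trivial knot in $(S^3,\xi_{std})$ with a Legendrian representative satisfying $\tb-\rot=2g-1$ also has one with $\tb=0$. The proof uses a convex Seifert surface, Stokes' theorem and one Reidemeister move. It needs no Floer homology and works in every tight contact $3$-manifold. We also show that in this generality $0$ cannot be replaced by $1$.
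\end{abstract}

\maketitle

\section{Introduction}

Bennequin's inequality bounds the Thurston-Bennequin number of a Legendrian knot from above in terms of the genus. This paper concerns a bound from below, which holds for the knot types where that inequality is sharp.

We begin with terminology. Let $K$ be a null-homologous knot in a co-oriented contact $3$-manifold $(Y,\xi)$. We write $g(K)$ for its genus and $\overline{\tb}(K)$ for the supremum of $\tb$ over its Legendrian representatives. The knot is \emph{non-trivial} if $g(K)\geq 1$. It \emph{realizes the Bennequin bound} if some Legendrian representative $\Lambda$ satisfies
\[
\tb(\Lambda)-\rot(\Lambda)=2g(K)-1,
\]
where $\rot$ is computed using a Seifert surface of minimal genus. Equivalently, some transverse representative has self-linking number $2g(K)-1$. Our aim is a simple proof of the following result.

\begin{thm}[{Li and Wan \cite[Theorem 1.1]{LW}}]\label{thm: S3}
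Every non-trivial knot $K$ in $(S^3,\xi_{std})$ that realizes the Bennequin bound has $\overline{\tb}(K)\geq 0$.
\end{thm}

We know of two earlier proofs. Li and Wan cut the knot complement along a Seifert surface and reglue it to obtain a new contact structure, which they identify through its invariant in sutured Floer homology. More recently, Iida and Suzuki \cite{IS} showed that knots in $S^3$ realizing the Bennequin bound are strongly quasipositive, so the theorem also follows from Rudolph's result for such knots \cite[Proposition 2]{Rud}. Their argument also relies on the sutured contact invariant and on the uniqueness of the tight contact structure on $S^3$. For a fibered knot in the contact structure it supports, Etnyre, Li and Tosun \cite[Theorem 1.6]{ELT} give a short proof by Legendrian realization and folding on the Heegaard surface of the open book.

Our proof leaves the contact structure unchanged and draws the required knot on a Seifert surface. It therefore applies in any tight manifold.

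\begin{thm}\label{thm: main}
Every non-trivial null-homologous knot that realizes the Bennequin bound in a tight contact $3$-manifold has a Legendrian representative with $\tb=0$.
\end{thm}

\begin{rem}
Theorem \ref{thm: main} contains Theorem \ref{thm: S3}. It also contains the extension in \cite[Theorem 1.10]{LW} to contact structures determined by their Heegaard Floer invariant, since these are tight. (The knot must be non-trivial there too.) Li and Wan prove separately that a nearly fibered knot with $\tau=g$ realizes the Bennequin bound. We do not reprove that statement.
\end{rem}

In \cite[Remark 1.11]{LW} it is conjectured that the conclusion improves to $\overline{\tb}(K)\geq 1$ in every contact manifold. The following example shows that it does not, though it leaves the case of $S^3$ undecided.

\begin{prop}\label{prop: example}
There is a closed tight contact $3$-manifold containing a genus-one knot $K$ that realizes the Bennequin bound and has $\overline{\tb}(K)=0$.
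\end{prop}

\medskip
\noindent
{\bf Strategy of the proof}. Make the Seifert surface convex. An Euler characteristic count shows that a parallel copy $C$ of the knot lies in the positive region, over which the contact structure is $\ker(dt+\lambda)$. If $\int_C\lambda=0$, then $C$ lifts to a Legendrian knot with $\tb=0$. The area form $d\lambda$ has infinite integral near the dividing set, so we can cancel $\int_C\lambda$ by pushing a finger of $C$ towards that set. If the finger has to cross $C$ on the way, we send it along a non-separating arc. We can then arrange that it passes over $C$ at both crossings, so the knot type is unchanged.

Several of these ideas are borrowed. The count is the usual one behind the convex surface proof of Bennequin's inequality, and a version for transverse boundary appears in \cite[Section 2]{IS}. The lift is the familiar one from Lagrangian projections. Along the way we reprove the special cases we need of the Legendrian realization principle and of Giroux's tightness criterion (see \cite[Section 3]{Hon}). The use of a non-separating curve comes from the folding argument in \cite{ELT}, which could also be used to finish our proof. The finger replaces the fold, and with it any appeal to Giroux's flexibility theorem.

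\medskip
\noindent
{\bf Organization}. Section \ref{sec: prelim} states the standard facts we quote and explains how curves on a convex surface lift to Legendrian knots. Section \ref{sec: construct} proves Theorem \ref{thm: main} and then Proposition \ref{prop: example}.

\section{Preliminary}\label{sec: prelim}

\subsection{Convex Seifert surfaces}
The proof of Theorem \ref{thm: main} quotes two facts from contact topology. The first is that a tight manifold, such as $(S^3,\xi_{std})$, contains no Legendrian unknot with $\tb\geq 0$ \cite{Ben,Eli}. The second is the existence of convex Seifert surfaces, together with Kanda's formulas for $\tb$ and $\rot$.

\begin{prop}[{\cite{Gir,Kan98}; see \cite[Sections 3.1 and 4.2]{Hon}}]\label{prop: convex}
Let $\Lambda\subset(Y,\xi)$ be a Legendrian knot with $\tb(\Lambda)=-n<0$ and Seifert surface $S$. After an isotopy of $S$ fixing $\Lambda$, there is an embedding $S\times\R\subset Y$, with $S=S\times\{0\}$, on which
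\[
\xi=\ker(\beta+u\,dt).
\]
Here $\beta$ is a $1$-form on $S$, $u$ is a function on $S$, and $\omega=u\,d\beta+\beta\wedge du$ is a positive area form on $S$. The dividing set $\Gamma=\{u=0\}$ is a properly embedded $1$-manifold meeting $\Lambda$ transversely in $2n$ points. The regions $S_\pm=\{\pm u\geq 0\}$ satisfy
\[
\rot(\Lambda)=\chi(S_+)-\chi(S_-).
\]
\end{prop}

As usual, the full $\R$ factor is obtained by cutting off the Hamiltonian of a transverse contact vector field. We keep this notation through Section \ref{subsec: main}.

\subsection{Legendrian lifts}
Let $P$ be the interior of $S_+$, and put $\lambda=\beta/u$ on $P$. Then
\[
\xi=\ker(dt+\lambda)\ \text{ on }P\times\R,\qquad d\lambda=\omega/u^2>0.
\]
All areas in $P$ are measured with $d\lambda$. An immersed closed curve $\gamma$ in $P$ with $\int_\gamma\lambda=0$ has a closed Legendrian \emph{lift}
\begin{equation}\label{eq: lift}
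s\longmapsto\Big(\gamma(s),\ -\int_{\gamma|_{[0,s]}}\lambda\Big)\in P\times\R .
\end{equation}
The vector field $\partial_t$ is transverse to both $\xi$ and $S$. It therefore gives the contact framing of a lift, and the Seifert framing of any curve that bounds a subsurface of $S$.

\begin{lem}\label{lem: area}
Let $\gamma$ be an oriented, piecewise smooth closed curve in $P$. Let $a$ be an embedded arc in the interior of $S$ that runs from a smooth simple point of $\gamma$ to $\Gamma$ and otherwise misses both. If $a$ leaves $\gamma$ on the left, then a compactly supported isotopy of $P$, supported near $a$, decreases $\int_\gamma\lambda$ by any prescribed amount. If $a$ leaves on the right, the same holds with ``increases''.
\end{lem}

\begin{proof}
Push $\gamma$ across a disk in a thin strip along $a$. By Stokes' theorem, $\int_\gamma\lambda$ decreases by the area of the disk if the disk is on the left, and increases by that area if it is on the right. Since $u$ vanishes on $\Gamma$ and $d\lambda=\omega/u^2$, the strip has infinite area. As the disk grows to fill the strip, its area takes every positive value.
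\end{proof}

\begin{cor}\label{cor: two sides}
Let $c\subset P$ be a simple closed curve that separates $S$. If $\Gamma$ meets both components of $S\setminus c$, then $c$ is isotopic in $Y$ to a Legendrian knot with $\tb=0$.
\end{cor}

\begin{proof}
Both sides of $c$ can be joined to $\Gamma$, so by Lemma \ref{lem: area} we may assume $\int_c\lambda=0$. The lift of $c$ is a graph over $c$. Scaling its $t$-coordinate to zero is an isotopy to $c$, and it carries the contact framing $\partial_t$ to the Seifert framing $\partial_t$.
\end{proof}

\section{Constructing $\tb=0$ representatives}\label{sec: construct}

\subsection{Knots realizing the Bennequin bound}\label{subsec: main}
We restate Theorem \ref{thm: main} in terms of a given Seifert surface.

\begin{thm}\label{thm: restated}
Let $\Lambda$ be a Legendrian knot in a tight contact $3$-manifold, and let $S$ be a Seifert surface for $\Lambda$ of positive genus. Suppose that $\tb(\Lambda)-\rot(\Lambda)=-\chi(S)$, with $\rot$ computed using $S$. Then $\Lambda$ is smoothly isotopic to a Legendrian knot with $\tb=0$.
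\end{thm}

\begin{proof}
If $\tb(\Lambda)\geq0$, stabilize until $\tb=0$. Otherwise write $\tb(\Lambda)=-n<0$ and apply Proposition \ref{prop: convex}. The dividing set consists of $n$ arcs and some circles, so $\chi(S)=\chi(S_+)+\chi(S_-)-n$. The hypothesis becomes
\[
-n-\chi(S_+)+\chi(S_-)=-\chi(S_+)-\chi(S_-)+n,
\]
that is, $\chi(S_-)=n$. Hence at least $n$ components of $S_-$ are disks.

Each of these disks meets $\Lambda$. Indeed, if one did not, the boundary of a slightly larger disk would lie in $P$ and have $\Gamma$ on both sides. Corollary \ref{cor: two sides} would then give an unknot with $\tb=0$, contradicting tightness.

Now $S_-\cap\Lambda$ consists of only $n$ arcs. So there are exactly $n$ disks, each contains exactly one of these arcs, and no other component of $S_-$ meets $\Lambda$. A regular neighborhood of the union of $\Lambda$ and these disks is thus an annulus. Its inner boundary $C$ lies in $P$ and is parallel to $\Lambda$. Let $F\subset S$ be the subsurface bounded by $C$, and orient $C$ as $\partial F$. The annulus $S\setminus F$ contains the arcs of $\Gamma$.

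\smallskip
{\bf Case 1}. $\Gamma$ meets $F$. Then Corollary \ref{cor: two sides} applies to $C$ and finishes the proof.

\smallskip
{\bf Case 2}. $\Gamma$ misses $F$, so that $F\subset P$. Since $F$ has positive genus, it contains a properly embedded non-separating arc. Push a finger of $C$ along this arc until its tip has just crossed $C$ at the far end, as in Figure \ref{fig: finger}. We obtain an immersed curve $\gamma\subset P$ with two double points $q_1,q_2$, which are the corners of a bigon $B$ outside $F$.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\fill[black!10] (-3.5,0) -- (-0.7,0) to[out=0,in=-90] (-0.4,0.3)
  -- (-0.4,1.5) -- (-3.5,1.5) -- cycle;
\fill[black!10] (3.5,0) -- (0.7,0) to[out=180,in=-90] (0.4,0.3)
  -- (0.4,1.5) -- (3.5,1.5) -- cycle;
\draw[thick] (-3.5,0) -- (-0.7,0) to[out=0,in=-90] (-0.4,0.3) -- (-0.4,1.9)
  to[out=90,in=180] (0,2.5) to[out=0,in=90] (0.4,1.9) -- (0.4,0.3)
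  to[out=-90,in=180] (0.7,0) -- (3.5,0);
\draw[thick] (3.5,1.5) -- (0.53,1.5) (0.27,1.5) -- (-0.27,1.5)
  (-0.53,1.5) -- (-3.5,1.5);
\draw[thick,->] (-2.3,0) -- (-2,0);
\draw[thick,->] (2,0) -- (2.3,0);
\draw[thick,->] (2.3,1.5) -- (2,1.5);
\draw[thick,->] (-2,1.5) -- (-2.3,1.5);
\draw[thick,->] (-0.4,0.6) -- (-0.4,0.9);
\draw[thick,->] (0.4,0.9) -- (0.4,0.6);
\draw[dashed] (-2,2.9) -- (2,2.9) node[right] {$\Gamma$};
\node at (0,1.95) {$B$};
\node at (-0.72,1.76) {$q_1$};
\node at (0.72,1.76) {$q_2$};
\node at (-0.75,0.75) {$\gamma_1$};
\node at (0.75,0.75) {$\gamma_2$};
\node at (-2.6,0.75) {$F'$};
\node at (2.6,0.75) {$F'$};
\end{tikzpicture}
\caption{The curve $\gamma$ near the finger. The two shaded pieces belong to the same connected surface $F'$.}
\label{fig: finger}
\end{figure}

Let $F'$ be the connected surface left when the finger is removed from $F$. Its oriented boundary consists of two loops of $\gamma$:
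\begin{itemize}
\item $\gamma_1$ leaves $q_1$ on the unmoved strand and returns to $q_1$ on the finger;
\item $\gamma_2$ leaves $q_2$ on the finger and returns to $q_2$ on the unmoved strand.
\end{itemize}
The rest of $\gamma$ is $-\partial B$. By Stokes' theorem,
\begin{equation}\label{eq: stokes}
\int_{\gamma_1}\lambda+\int_{\gamma_2}\lambda=\area(F')>0,
\qquad
\int_\gamma\lambda=\area(F')-\area(B).
\end{equation}

We make two adjustments. First, the left side of $\gamma_1$ is joined to $\Gamma$ by an arc that crosses $F'$ and exits through $\gamma_2$. Apply Lemma \ref{lem: area} to $\gamma_1$, letting the isotopy carry the whole picture along, to arrange that $\int_{\gamma_1}\lambda<0$. Then $\int_{\gamma_2}\lambda>0$ by \eqref{eq: stokes}.

Second, move only the tip of the finger so that $\area(B)=\area(F')$. This is possible because we can shrink $B$ as much as we like, and can enlarge it by any amount by applying Lemma \ref{lem: area} to an arc from the tip to $\Gamma$ outside $F\cup B$. The loops $\gamma_1,\gamma_2$ are unchanged, and now $\int_\gamma\lambda=0$.

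Let $L$ be the lift \eqref{eq: lift} of $\gamma$. The height $t$ rises in total along $\gamma_1$ and falls in total along $\gamma_2$. So the finger lies strictly above the unmoved strand at both $q_1$ and $q_2$. Thus $L$ is embedded, and retracting the finger across $B$ is a Reidemeister II move on its diagram in $S$. This move preserves the blackboard framing $\partial_t$. Hence $L$ with its contact framing is isotopic to $C$ with its Seifert framing. In other words, $L$ is smoothly isotopic to $\Lambda$ and $\tb(L)=0$.
\end{proof}

Taking $S$ of minimal genus gives Theorems \ref{thm: main} and \ref{thm: S3}.

\subsection{A knot with $\overline{\tb}=0$}
To bound $\tb$ from above, we apply Bennequin's inequality in a covering space, in the spirit of Kanda's work on the $3$-torus \cite{Kan97}.

\begin{proof}[Proof of Proposition \ref{prop: example}]
Let $\Sigma$ be a closed hyperbolic surface of genus two, and let $C\subset\Sigma$ be a simple closed geodesic bounding a genus-one subsurface $F$. Since $\Sigma$ has area $4\pi$, there is a principal $\R/4\pi\mathbb{Z}$-bundle $Y\to\Sigma$ with a connection form $\alpha$ whose curvature is the area form. Then $\xi=\ker\alpha$ is a contact structure \cite{BW}.

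Trivialize the bundle over $F$, so that $\alpha=dt+\lambda$ there. As $\int_C\lambda=\area(F)>0$, we can change the trivialization to make $\lambda$ positive along $C$. The knot $K=C\times\{0\}$ is then positively transverse and bounds $F\times\{0\}$. Every tangency of this surface with $\xi$ is positive, so $K$ has self-linking number $-\chi(F)=1$. Also $K$ is not null-homotopic, because $C$ is not. Hence $g(K)=1$ and $K$ realizes the Bennequin bound. Its Seifert framing is the fiber direction $\partial_t$.

Let $\widehat\Sigma\cong S^1\times\R$ be the annular cover of $\Sigma$ corresponding to $C$. Its area form is $dy\wedge dx$, where $x$ is arclength along the closed lift of $C$ and $y$ is the hyperbolic sine of the signed distance from it. Pull the bundle back to $\widehat\Sigma$, trivialize it so that the closed lift of $K$ lies in $\{t=0\}$, and unwrap the fibers. This gives a covering $\widehat\Sigma\times\R\to Y$ in which $K$ has a closed lift $\widehat K$. On this cover,
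\[
\alpha=dt+(y+k)\,dx+df
\]
for some constant $k$ and some function $f$ on $\widehat\Sigma$. Rename $y+k$ as $y$ and put $z=t+f$. The cover becomes
\[
\big(S^1\times\R^2,\ \ker(dz+y\,dx)\big).
\]
In particular the universal cover of $Y$ is the standard contact $\R^3$, so $\xi$ is tight. Theorem \ref{thm: main} gives $\overline{\tb}(K)\geq0$.

Conversely, let $L$ be a Legendrian representative of $K$ with $\tb(L)=m$. The knot $\widehat K$ is a graph over the $x$-circle. So $\widehat K$, framed by $\partial_z$, is isotopic to the Legendrian core $Z=\{y=z=0\}$ with its contact framing. Lifting an isotopy from $K$ to $L$, we obtain a Legendrian knot $\widehat L$ isotopic to $Z$, whose contact framing exceeds that of $Z$ by $m$. For small $\epsilon>0$, the contactomorphism $(x,y,z)\mapsto(x,\epsilon y,\epsilon z)$ moves this isotopy into an arbitrarily small neighborhood of $Z$. Identify that neighborhood with a standard neighborhood of the Legendrian unknot with $\tb=-1$ in $(S^3,\xi_{std})$. Then $\widehat L$ becomes an unknot with $\tb=m-1$, and Bennequin's inequality gives $m\leq0$.
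\end{proof}

\begin{thebibliography}{Kan98}

\bibitem[Ben83]{Ben}
D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[BW58]{BW}
W.~M. Boothby and H.~C. Wang, \emph{On contact manifolds}, Ann. of Math. (2) \textbf{68} (1958), 721--734.

\bibitem[Eli92]{Eli}
Y.~Eliashberg, \emph{Contact $3$-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[ELT25]{ELT}
J.~Etnyre, Y.~Li and B.~Tosun, \emph{Knotted solid tori in contact manifolds}, arXiv:2502.15165.

\bibitem[Gir91]{Gir}
E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Hon00]{Hon}
K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem[IS26]{IS}
N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.

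\bibitem[Kan97]{Kan97}
Y.~Kanda, \emph{The classification of tight contact structures on the $3$-torus}, Comm. Anal. Geom. \textbf{5} (1997), 413--438.

\bibitem[Kan98]{Kan98}
Y.~Kanda, \emph{On the Thurston-Bennequin invariant of Legendrian knots and non-exactness of Bennequin's inequality}, Invent. Math. \textbf{133} (1998), 227--242.

\bibitem[LW24]{LW}
Z.~Li and S.~Wan, \emph{On Legendrian representatives of non-fibered knots}, arXiv:2405.16549.

\bibitem[Rud95]{Rud}
L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. \textbf{119} (1995), 155--163.

\end{thebibliography}

\end{document}
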